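\documentclass[12pt, reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}

\title{The least number of periodic trajectories in generic convex billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an odd prime $p$, we prove that a generic smooth strictly convex billiard
in 3-space has at least $3(p-1)$ trajectories of period $p$, and that this
number is attained. The previous estimate, due to M. Farber and S. Tabachnikov,
was $2(p-1)$. In 4-space the exact minimum is $5(p-1)$. We also improve the
known estimates in all higher dimensions and, by an additive constant, for all
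odd composite periods. The proof combines the Morse inequalities for three
systems of coefficients on a configuration space.

{\it MSC}: Primary 37C83; Secondary 58E05, 55R80
\end{abstract}

\section{\bf Introduction}

Let $X^m\subset\R^{m+1}$ be a smooth closed hypersurface bounding a strictly
convex body. A billiard trajectory in this body is a broken line with vertices
on $X$ whose angles are bisected by the normals to $X$. The trajectories of
period $n$ are the critical points of the perimeter of inscribed $n$-gons, and
$X$ is called {\it generic} (for the period $n$) if all these critical points
are nondegenerate. We write $N(X,n)$ for the number of $n$-periodic
trajectories, counted up to the action of the dihedral group $D_n$. As in the
theorems quoted below, a shorter trajectory traversed several times is included
in the count.

Lower bounds for plane billiards go back to G. Birkhoff \cite{Bi}. I. Babenko
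\cite{Ba} took up the problem in 3-space. M. Farber and S. Tabachnikov found an
error in his computations and proved the following result, first for $m\ge3$
\cite{FT1} and then for $m=2$ \cite{FT2}.

\begin{theorem}[\cite{FT1,FT2}]\label{old}
If $m\ge2$, $n\ge3$ is odd and $X^m$ is generic, then $N(X,n)\ge m(n-1)$.
\end{theorem}

Without genericity, the estimates of \cite{FT1,F} for prime periods were
improved by R. Karasev.

\begin{theorem}[\cite{K}]
If $m\ge2$ and $p$ is an odd prime, then $N(X,p)\ge(m-1)(p-1)+2$ for every
$X^m$.
\end{theorem}

Finsler analogs of both theorems are obtained in \cite{BHTZ}. It is also known
that, for a $C^2$-open and dense set of tables, the number of periodic
trajectories grows exponentially along a sequence of periods \cite{BD}; this
gives no estimate for a prescribed period. As far as we know, Theorem \ref{old}
has remained the best bound for generic tables and a given period.

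Our main result replaces the coefficient $2$ of \cite{FT2} by the optimal one
when the period is prime, and improves the bound for every odd period.

\begin{theorem}\label{main}
Let $n\ge3$ be odd, and let $X$ range over the generic smooth strictly convex
closed surfaces in $\R^3$.
\begin{itemize}
\item[{\rm(a)}] If $n$ is prime, then $N(X,n)\ge3(n-1)$.
\item[{\rm(b)}] If $n$ is composite, then $N(X,n)\ge2(n-1)+4$.
\item[{\rm(c)}] For every odd $n\ge3$ there exists $X$ with $N(X,n)=3(n-1)$.
\end{itemize}
\end{theorem}

The method works in all dimensions. Put
\[
\lambda(m)=\begin{cases}3m/2,& m\ \mbox{even},\\
m+2\lfloor (m+1)/4\rfloor,& m\ \mbox{odd},\end{cases}
\qquad \mu(d)=\sum_{i=1}^d\lceil\log_2 i\rceil .
\]

\begin{theorem}\label{high}
Let $m\ge2$, let $n\ge3$ be odd, and let $X$ range over the generic smooth
strictly convex closed hypersurfaces in $\R^{m+1}$.
\begin{itemize}
\item[{\rm(a)}] If $n$ is prime, then $N(X,n)\ge\lambda(m)(n-1)$.
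\item[{\rm(b)}] If $n$ is composite, then $N(X,n)\ge m(n-1)+4$.
\item[{\rm(c)}] If $n$ is prime, there exists $X$ with $N(X,n)=\mu(m+1)(n-1)$.
\end{itemize}
\end{theorem}

The first values of the coefficients are
\[
\begin{array}{c|cccccc}
m&2&3&4&5&6&7\\ \hline
\lambda(m)&3&5&6&7&9&11\\
\mu(m+1)&3&5&8&11&14&17
\end{array}
\]
Thus, for an odd prime $p$, the least value of $N(X,p)$ over generic tables is
exactly $3(p-1)$ in $\R^3$ and exactly $5(p-1)$ in $\R^4$. For $m\ge4$ we find
it only up to a factor $O(\log m)$. We do not know whether the bound $3(n-1)$
holds for composite $n$.

The gain is easiest to see for triangles in 3-space. The space of unlabeled
inscribed triangles is homotopy equivalent to $SO(3)/D_3$. Its fundamental
group is not cyclic, and this forces critical points that mod $2$ cohomology
does not detect. In general we detect them using mod $p$ cohomology, with and
without a twist by the sign character of $D_p$.

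\section{\bf Cyclic configuration spaces}

Throughout, $m\ge2$ and $n\ge3$ is odd. Label the vertices of a polygon by
$i\in\Z/n$. The cyclic configuration space of \cite{FT1} and the perimeter are
\[
G(X,n)=\{(x_i)\in X^n:\ x_i\ne x_{i+1}\ \mbox{for all}\ i\},\qquad
L=\sum_i|x_{i+1}-x_i|.
\]
We identify $G(X,n)$ with $G=G(S^m,n)$ by radial projection. The group $D_n$ is
generated by the subgroup $C_n$ of cyclic shifts and the reflection
$T:(x_i)\mapsto(x_{-i})$. Every reflection in $D_n$ exchanges two adjacent
labels, so it has no fixed point in $G$. Hence all stabilizers are proper
subgroups of $C_n$. They have odd order, and they are trivial if $n$ is prime.

The noncompactness of $G$ is dealt with in \cite[Proposition 4.1]{FT1}. We need
a version for families, so we include a proof. Let
$\Phi=\sum_i\log|x_{i+1}-x_i|$.

\begin{lemma}\label{compact}
Let $X_\varepsilon$, $0\le\varepsilon\le\varepsilon_0$, be a smooth family of
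strictly convex closed hypersurfaces. There is a constant $\Phi_0$ such that
$\langle\nabla L,\nabla\Phi\rangle>0$ at all points of all the spaces
$G(X_\varepsilon,n)$ where $\Phi\le\Phi_0$.
\end{lemma}

\noindent{\bf Proof}.
Write $x_{i+1}-x_i=\ell_iw_i$ with $\ell_i>0$ and $|w_i|=1$. The $i$-th
components of the two gradients are the tangential parts of $w_{i-1}-w_i$ and
of $w_{i-1}/\ell_{i-1}-w_i/\ell_i$. The normal parts of these vectors are
uniformly bounded, because a chord of length $\ell$ meets the hypersurface at
an angle $O(\ell)$. Therefore
\[
\langle\nabla L,\nabla\Phi\rangle=
\sum_i\bigl(1-\langle w_{i-1},w_i\rangle\bigr)
\bigl(\ell_{i-1}^{-1}+\ell_i^{-1}\bigr)+O(1).
\]
If the lemma fails, this sum of nonnegative terms is bounded along a sequence
of polygons with $\Phi\to-\infty$. We may assume that $\varepsilon$ and all
$x_i$, $w_i$ converge. Some $\ell_i$ tends to $0$. Then $w_i$ tends to a
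tangent vector, and $w_{i+1}$ has the same limit. No chord of a strictly convex
hypersurface is tangent to it, so $\ell_{i+1}\to0$ too. Going around the
polygon, we find that all $w_i$ have a common limit. This contradicts
$\sum\ell_iw_i=0$. \proofend

Consequently $W=\{\Phi\ge\Phi_0\}$ is a compact manifold with boundary and an
equivariant deformation retract of $G$. It contains all critical points of $L$,
and $\nabla L$ points inward along $\partial W$. So Morse and Morse--Bott
theory apply to the sublevel sets of $-L$ in $W$. All indices below are those
of $-L$.

For generic $X$, let $c_k$ be the number of critical $D_n$-orbits of index $k$,
and let $M(t)=\sum c_kt^k$. Then $N(X,n)=M(1)$. We use the following
computation, made in \cite[\S5]{FT1} for $m\ge3$ and in \cite[Theorem 4]{FT2}
for $m=2$: the Poincar\'e polynomial of $H^\ast_{D_n}(G;\F_2)$ is
\begin{equation}\label{mod2}
P(t)=(1+t+\dots+t^{2m-1})\sum_{j=0}^{(n-3)/2}t^{2j(m-1)}.
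\end{equation}
Since stabilizers have odd order, an orbit of index $k$ contributes exactly
$t^k$ to the equivariant Morse series mod $2$. Thus
\begin{equation}\label{morse}
M(t)=P(t)+(1+t)R(t),
\end{equation}
where the polynomial $R$ has nonnegative coefficients. At $t=1$ this gives
Theorem \ref{old}.

Now let $n=p$ be prime. Denote by $P_+(t)$ and $P_-(t)$ the Poincar\'e
polynomials of the $+1$ and $-1$ eigenspaces of $T$ in $H^\ast(G/C_p;\F_p)$.
These eigenspaces are the cohomology of the manifold $G/D_p$ with coefficients
in two local systems of rank one, given by the trivial character and the sign
character of $D_p$. Hence the Morse inequalities also give
\begin{equation}\label{morsep}
M(t)=P_\pm(t)+(1+t)R_\pm(t),
\end{equation}
where $R_\pm$ have nonnegative coefficients. To describe $P_\pm$, let
$\delta_m$ be $1$ for odd $m$ and $0$ for even $m$, and put
\[
Q_+=\sum_{\substack{0\le i<m\\ i\ {\rm even}}}t^{2i},\qquad
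Q_-=\delta_mt^{m-1}+\sum_{\substack{0\le i<m\\ i\ {\rm odd}}}t^{2i},\qquad
B_\pm=Q_\pm+tQ_\mp .
\]
For $m=2$ one has $B_+=1+t^3$ and $B_-=t+t^2$.

\begin{theorem}\label{Betti}
For an odd prime $p$ and either sign $\sigma$,
\[
P_\sigma(t)=\sum_{j=0}^{(p-3)/2}t^{2j(m-1)}B_{\sigma_j}(t),\qquad
\mbox{where}\quad\sigma_j=(-1)^{j(m-1)}\sigma .
\]
\end{theorem}

The cohomology $H^\ast(G/C_p;\F_p)$ was studied in \cite{K} and \cite{BHTZ};
what we add is the action of the reflection. Neither $P_+(1)$ nor $P_-(1)$
exceeds $P(1)$. The improvement comes from choosing the best of the three
inequalities (\ref{morse}), (\ref{morsep}) separately in each degree. The
general idea of sharpening the Morse inequalities by torsion and by local
coefficients is classical, see \cite{P,Sh}.

\bigskip\noindent{\bf Proof of Theorems \ref{main}(a) and \ref{high}(a)}.
By (\ref{mod2}) and (\ref{morse}) we can write $M(t)=(1+t)\sum s_kt^k$ with all
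$s_k\ge0$, and then $N(X,p)=2\sum s_k$. The polynomial $P(t)/(1+t)$ contains
only even powers of $t$. Therefore
\begin{equation}\label{even}
\sum_{k\ {\rm even}}s_k\ \ge\ m(p-1)/2 .
\end{equation}

For odd $k$ we use (\ref{morsep}). Since $Q_+(1)=Q_-(1)$, the quotients
$B_\pm/(1+t)$ are polynomials, of degree at most $2m-2$. The coefficient of
$t^{2l+1}$ in $B_\pm/(1+t)$ is $\mp\tau_l$, where $\tau_l$ is the sum of the
coefficients of $Q_+-Q_-$ in degrees $\le2l$. Consider the distinct odd numbers
\[
k=2j(m-1)+2l+1,\qquad 0\le j\le(p-3)/2,\quad 0\le l\le m-2 .
\]
Only the $j$-th summand in Theorem \ref{Betti} contributes to the coefficient
of $t^k$ in $P_\sigma/(1+t)$. Hence $s_k\ge-\sigma_j\tau_l$ for both signs
$\sigma$, that is, $s_k\ge|\tau_l|$.

If $m$ is even, $\tau_l$ equals $1$ for even $l$ and $0$ for odd $l$, so
$\sum_{l=0}^{m-2}|\tau_l|=m/2$. If $m$ is odd, then $\tau_l=1$ for even
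$l<(m-1)/2$, $\tau_l=-1$ for odd $l\ge(m-1)/2$, and $\tau_l=0$ otherwise. The
first two sets of indices are exchanged by $l\mapsto m-2-l$, and each has
$\lfloor(m+1)/4\rfloor$ elements. In both cases
\begin{equation}\label{odd}
\sum_{k\ {\rm odd}}s_k\ \ge\ (\lambda(m)-m)(p-1)/2 .
\end{equation}
Adding (\ref{even}) and (\ref{odd}) gives $N(X,p)\ge\lambda(m)(p-1)$.
\proofend

For $m=2$ the argument also locates the indices: $M(t)$ dominates
$(1+t+t^2)(1+t+\dots+t^{p-2})$ coefficient by coefficient.

\section{\bf Cohomological computations}

We first prove Theorem \ref{Betti} and then treat composite periods. Both
arguments use the perimeter function of the unit sphere, whose Morse theory was
studied in \cite{Ba,FT1}. We repeat the calculation in order to record the
action of $T$.

Let $V$ be the manifold of orthonormal pairs $(u,v)$ in $\R^{m+1}$. It is
closed, connected and orientable, of dimension $2m-1$. A billiard trajectory in
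the unit ball lies in a plane through the center and has constant angular step.
As $n$ is odd, an $n$-periodic trajectory is not a diameter. So the critical set
of $L$ consists of copies $V_0,\dots,V_{(n-3)/2}$ of $V$, where $V_j$ is formed
by the polygons
\begin{equation}\label{regular}
x_i=u\cos i\alpha+v\sin i\alpha,\qquad \alpha=2\pi r/n,\quad r=(n-1)/2-j .
\end{equation}
The critical value $-2n\sin(\pi r/n)$ of $-L$ increases with $j$. On $V_j$ one
has $T(u,v)=(u,-v)$.

\begin{lemma}\label{round}
The critical manifold $V_j$ is nondegenerate of index $2j(m-1)$. Its negative
bundle has a $C_n$-invariant orientation, which $T$ multiplies by
$(-1)^{j(m-1)}$.
\end{lemma}

\noindent{\bf Proof}.
Let $\Pi$ be the plane spanned by $u,v$. Write a nearby polygon as
\[
x_i=\sqrt{1-|y_i|^2}\,\bigl(u\cos(i\alpha+\phi_i)+v\sin(i\alpha+\phi_i)\bigr)
+y_i,\qquad y_i\in\Pi^\perp .
\]
The quadratic part of $-L$ is
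\[
\frac{\sin(\alpha/2)}4\sum_i(\phi_{i+1}-\phi_i)^2+
\frac1{2\sin(\alpha/2)}\sum_i
\bigl(\langle y_i,y_{i+1}\rangle-|y_i|^2\cos\alpha\bigr).
\]
The first form is nonnegative with one-dimensional kernel. The second is
diagonalized by the Fourier modes $y_i={\rm Re}\,(\zeta^{ki}w)$, where
$\zeta=\exp(2\pi\sqrt{-1}/n)$, $0\le k\le(n-1)/2$ and
$w\in\Pi^\perp\otimes\C$ (with $w$ real if $k=0$). On the $k$-th mode it has
the sign of $\cos(2\pi k/n)-\cos\alpha$. Hence the nullity is
$1+2(m-1)=\dim V$, and the negative space is the sum of the $j$ modes with
$k>r$. It is a complex space of dimension $j(m-1)$. The group $C_n$ acts on the
negative bundle by complex linear maps, and $T$ acts by complex conjugation.
The complex orientation therefore has the stated properties. \proofend

\noindent{\bf Proof of Theorem \ref{Betti}}.
All coefficients are in $\F_p$. Let $\Gamma$ be the Grassmannian of oriented
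2-planes $\Pi\subset\R^{m+1}$, a complex quadric of complex dimension $m-1$.
Its cohomology in odd characteristic is well known. A basis consists of
$1,z,\dots,z^{m-1}$, where $z$ is the Euler class of $\Pi$, together with the
Euler class $z'\in H^{m-1}(\Gamma)$ of $\Pi^\perp$ when $m$ is odd. The
reflection $T$ reverses the orientations of $\Pi$ and $\Pi^\perp$, so it
changes the signs of $z$ and $z'$. Thus $H^\ast(\Gamma)$ lies in even degrees,
and the eigenspaces of $T$ in it have Poincar\'e polynomials $Q_\pm$.

Let $\omega\in H^1(G/C_p)$ be the class of the covering $G\to G/C_p$.
Conjugation by $T$ inverts the elements of $C_p$, so $T^\ast\omega=-\omega$.
The projection $V_j/C_p\to\Gamma$ is a circle bundle. The covering is connected
over each fiber, so $\omega$ is nonzero on each fiber. By the Leray--Hirsch
theorem,
\[
H^\ast(V_j/C_p)=H^\ast(\Gamma)\oplus\omega H^\ast(\Gamma).
\]
The eigenspaces of $T$ in this space have Poincar\'e polynomials $B_\pm$.

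Consider the cohomology spectral sequence of the filtration of $W/C_p$ by
sublevel sets of $-L$. By Lemma \ref{round} and the Thom isomorphism, the
$j$-th column of $E_1$ is $H^\ast(V_j/C_p)$, with degrees shifted by $2j(m-1)$
and with the action of $T$ multiplied by $(-1)^{j(m-1)}$. So it suffices to
show that all differentials vanish. They increase $j$, raise the total degree
by one, commute with $T$, and commute up to sign with multiplication by
$\omega$.

Suppose that the differentials on all earlier pages vanish. The classes of even
degree in column $j$ have total degree at most $2(j+1)(m-1)$. The classes of
odd degree in later columns have total degree at least $2(j+1)(m-1)+1$. Thus
the only possible differential on an even class of column $j$ sends $z^{m-1}$
to a multiple of the class $\omega$ of column $j+1$. But $T$ acts on the former
by $(-1)^{(j+1)(m-1)}$ and on the latter by the opposite sign. Hence the
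differential vanishes on even classes. Every odd class is $\omega$ times an
even one, so it vanishes identically. \proofend

For composite $n$ the action is not free, and (\ref{morsep}) is no longer
available. We can still gain in the lowest and the highest degrees, thanks to
the following fact.

\begin{lemma}\label{cyclic}
Let $e\ge3$ be odd and let $q$ be a prime divisor of $e$. A submodule of
codimension one in the regular module $\F_q[D_e]$ cannot be generated by one
element.
\end{lemma}

\noindent{\bf Proof}.
The quotient by such a submodule $I$ is the trivial or the sign representation.
Using the automorphism $g\mapsto{\rm sign}(g)g$ of the group ring, we may assume
that it is trivial. Then $I$ is the augmentation ideal. Homomorphisms from $I$
to the sign representation correspond to maps $f:D_e\to\F_q$ with
$f(gg')=f(g)+{\rm sign}(g)f(g')$. If $\rho$ generates $C_e$, then
$\rho^iT^k\mapsto i$ and $\rho^iT^k\mapsto k$, where $k\in\{0,1\}$, are two
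linearly independent such maps. A module with one generator cannot have two
independent homomorphisms to a one-dimensional module. \proofend

\noindent{\bf Proof of Theorems \ref{main}(b) and \ref{high}(b)}.
Let $\kappa=(n-1)(m-1)+1$ be the degree of $P(t)$. For every odd prime $q$,
\begin{equation}\label{ends}
\dim H_0(G;\F_q)=\dim H^\kappa(G;\F_q)=1 .
\end{equation}
This follows from Lemma \ref{round}. Indeed, $V_0$ is connected and the other
$V_j$ have index at least $2$. The top class of the last manifold $V_j$
contributes in degree $\kappa$, while the earlier manifolds contribute only in
degrees $\le\kappa-2$.

Now let $X$ be generic, and filter $W$ by the sublevel sets of $-L$ for this
$X$. The homology and cohomology spectral sequences with coefficients in $\F_q$
consist of $D_n$-modules. A critical orbit of index $k$ with stabilizer $H$
contributes to $E_1$, in total degree $k$, the module
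$\F_q[D_n/H]=\F_q[D_e]$, where $e=n/|H|\ge3$. There is no orientation twist
because $|H|$ is odd.

Suppose that $c_{\kappa-1}=c_\kappa=1$ and $c_{\kappa+1}=0$. Take $e$
corresponding to the orbit of index $\kappa$, and a prime $q$ dividing $e$. In
the cohomology spectral sequence no differential leaves the module of degree
$\kappa$. The module of degree $\kappa-1$ can support a nonzero differential on
one page only. On that page it is a quotient of its $E_1$-term, so it has one
generator. Hence $H^\kappa(G;\F_q)$ is the quotient of $\F_q[D_e]$ by a
submodule with one generator. This contradicts (\ref{ends}) and Lemma
\ref{cyclic}. The same argument in homology shows that $c_0=c_1=1$ is
impossible.

The coefficients of $P(t)$ in degrees $0,1,\kappa-1,\kappa$ are equal to $1$.
It follows that the polynomial $R$ in (\ref{morse}) has a nonzero coefficient
in some degree $\le1$ and another in some degree $\ge\kappa-2$. These degrees
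differ, since $\kappa\ge n>3$. Therefore
$N(X,n)=P(1)+2R(1)\ge m(n-1)+4$. \proofend

\section{\bf Perturbations of the round sphere}

It remains to construct the examples. They are close to the unit sphere; the
same device was used in \cite{T} for 3-periodic trajectories of dual billiards.
We rely on a standard fact.

\begin{lemma}\label{perturb}
Let $f_\varepsilon$ be a smooth family of functions on a manifold, invariant
under a finite group, whose critical points lie in a fixed compact set. Suppose
that $f_0$ is a Morse--Bott function with critical set $Z$, and that the
restriction $g$ of $\partial_\varepsilon f_\varepsilon|_{\varepsilon=0}$ to $Z$
is a Morse function. Then, for small $\varepsilon>0$, $f_\varepsilon$ is a
Morse function with the same number of critical orbits as $g$.
\end{lemma}

\noindent{\bf Proof}.
For small $\varepsilon$ all critical points lie in a thin invariant tubular
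neighborhood of $Z$. On its fiber over $z\in Z$, the function $f_\varepsilon$
has a unique critical point $\gamma_\varepsilon(z)$, which is nondegenerate.
The critical points of $f_\varepsilon$ correspond equivariantly, with the same
nullities, to those of the function
$\bigl(f_\varepsilon(\gamma_\varepsilon(z))-f_0(z)\bigr)/\varepsilon$ on $Z$.
This function tends to $g$ in $C^2$ as $\varepsilon\to0$. \proofend

For odd $e\ge3$, let $Y_e(d)$ be the closed manifold of unlabeled regular
$e$-gons inscribed in great circles of $S^{d-1}$. For a function $h$ on
$S^{d-1}$, let $F_eh$ be the function on $Y_e(d)$ obtained by summing $h$ over
the vertices.

\begin{lemma}\label{reduce}
Let $h$ be a smooth function on $S^m$. Suppose that, for every divisor $e>1$ of
$n$, $F_eh$ is a Morse function with exactly $2K$ critical points. Then, for
small $\varepsilon>0$, the hypersurface
$X_\varepsilon=\{(1+\varepsilon h(x))x:\ x\in S^m\}$ has positive curvature and
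is generic, and $N(X_\varepsilon,n)=K(n-1)$.
\end{lemma}

\noindent{\bf Proof}.
Positivity of curvature is an open condition. Regard the perimeter functions
$L_\varepsilon$ of $X_\varepsilon$ as functions on $G$. By Lemma \ref{compact}
their critical points stay in a compact set. One has
\[
\partial_\varepsilon L_\varepsilon|_{\varepsilon=0}=
\frac12\sum_i|x_{i+1}-x_i|\bigl(h(x_i)+h(x_{i+1})\bigr).
\]
With $r$ as in (\ref{regular}) and $e=n/\gcd(n,r)$, the quotient $V_j/D_n$ is
$Y_e(m+1)$, and on it this derivative equals $(2n/e)\sin(\pi r/n)F_eh$. By
Lemma \ref{perturb}, each of the $(n-1)/2$ manifolds $V_j$ gives $2K$
nondegenerate critical orbits, and there are no others. \proofend

If $h_0$ is a quadratic form, then the value of $F_eh_0$ on a polygon in a
plane $\Pi$ is $(e/2)\,{\rm tr}\,(h_0|_\Pi)$. This is a Morse--Bott function,
whose critical set consists of the polygons in planes spanned by eigenvectors
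of $h_0$. Indeed, these planes are the critical points of
${\rm tr}\,(h_0|_\Pi)$ on the Grassmannian. Choose eigenbases in such a plane
$\Pi$ and in $\Pi^\perp$, with eigenvalues $\beta_i$ and $\beta'_k$, and write
nearby planes as graphs of matrices $(y_{ik})$. The quadratic part of the trace
is $\sum(\beta'_k-\beta_i)y_{ik}^2$, and its kernel is the tangent space of the
critical set.

\bigskip\noindent{\bf Proof of Theorem \ref{main}(c)}.
Let $h_0$ be a diagonal quadratic form on $\R^3$ with distinct eigenvalues. The
critical set of $F_eh_0$ consists of the $e$-gons inscribed in the three
coordinate great circles. It is a union of three disjoint circles, each
parametrized by the angular coordinate $\theta$ of a vertex modulo $2\pi/e$.
Put
\[
\psi(\theta)=\sum_{k|n,\ k>1}\nu^k(\cos k\theta-\cos\theta),
\]
where $\nu>0$ is small. For every divisor $e>1$ of $n$,
\[
\sum_{i=1}^{e}\psi(\theta+2\pi i/e)=
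e\sum_{k:\ e|k,\ k|n}\nu^k\cos k\theta=
e\nu^e\bigl(\cos e\theta+O(\nu)\bigr),
\]
with the error measured in $C^2$. This function has exactly two critical points
modulo $2\pi/e$, both nondegenerate.

The function $\psi$ vanishes at the multiples of $\pi/2$, that is, at the
points where the coordinate great circles cross. The crossings are transversal,
so there is a smooth function $h_1$ on $S^2$ which equals $\psi$ on each of the
three circles. By Lemma \ref{perturb}, for small $\delta>0$ every function
$F_e(h_0+\delta h_1)$, where $e|n$ and $e>1$, is a Morse function with six
critical points. Now apply Lemma \ref{reduce} with $K=3$. \proofend

\noindent{\bf Proof of Theorem \ref{high}(c)}.
Let $n=p$ be prime and write $F=F_p$. By Lemma \ref{reduce}, it suffices to
find, for every $d\ge1$, a smooth function $h$ on $S^{d-1}$ such that $Fh$ is a
Morse function with $2\mu(d)$ critical points. We use induction on $d$. For
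$d=1$ there are no polygons and $\mu(1)=0$. For $d\ge2$, put
$a=\lceil d/2\rceil$ and $b=\lfloor d/2\rfloor$. Summing the identity
$\lceil\log_2i\rceil=\lceil\log_2\lceil i/2\rceil\rceil+1$ over $2\le i\le d$
gives
\begin{equation}\label{rec}
\mu(d)=\mu(a)+\mu(b)+d-1 .
\end{equation}

Write $\R^d=\R^a\oplus\R^b$, and let $h_0$ be the squared norm of the first
component. The critical set of $Fh_0$ is $Y_p(a)\sqcup Y_p(b)\sqcup Z$, where
$Z$ consists of the polygons whose plane is spanned by a vector
$\xi\in S^{a-1}$ and a vector $\eta\in S^{b-1}$.

{\it Step 1: $Z$ carries a Morse function with $2(d-1)$ critical points.}
To a triple $(\xi,\eta,\phi)\in S^{a-1}\times S^{b-1}\times\R/2\pi\Z$ assign
the polygon with vertices $\xi\cos\theta+\eta\sin\theta$, where
$p\theta\equiv\phi$ modulo $2\pi$. Since $p$ is odd, this identifies $Z$ with
the quotient by the free action of the group generated by the involutions
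\[
(\xi,\eta,\phi)\mapsto(-\xi,\eta,\pi-\phi),\qquad
(\xi,\eta,\phi)\mapsto(\xi,-\eta,-\phi).
\]
The function $g_0=\xi_1\cos\phi+\eta_1\sin\phi$ descends to $Z$. Its critical
points are of three kinds.
\begin{itemize}
\item If $\sin\phi\cos\phi\ne0$, we can normalize so that $\xi_1=\eta_1=1$, and
then $\tan\phi=1$. This gives a nondegenerate maximum and a nondegenerate
minimum.
\item If $\sin\phi=0$, we can normalize so that $\phi=0$, and then
$\xi_1=\pm1$, $\eta_1=0$. This gives two copies of $\R P^{b-2}$ (empty if
$b=1$). In the normal directions the quadratic part of $g_0$ is
$\mp\frac12(\xi_2^2+\dots+\xi_a^2+\phi^2)+\eta_1\phi$, which is nondegenerate.
\item If $\cos\phi=0$, we get in the same way two nondegenerate copies of
$\R P^{a-2}$.
\end{itemize}
The space $\R P^k$ has a Morse function with $k+1$ critical points. By Lemma
\ref{perturb}, $g_0$ can be perturbed to a Morse function $g$ with
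$2+2(b-1)+2(a-1)=2(d-1)$ critical points.

{\it Step 2: every smooth function $f$ on $Z$ is the restriction of $F\tilde f$
for some smooth function $\tilde f$ on $S^{d-1}$ vanishing on
$S^{a-1}\cup S^{b-1}$.}
Let $\Omega=S^{d-1}\setminus(S^{a-1}\cup S^{b-1})$. A point $x\in\Omega$ is a
vertex of exactly one polygon $y(x)\in Z$, because the plane of this polygon
must be spanned by the two components of $x$. The map $y:\Omega\to Z$ is
smooth. Every polygon in $Z$ has a vertex in $\Omega$, since no two vertices of
a regular $p$-gon are orthogonal or opposite. By compactness of $Z$, there is a
smooth function $\chi\ge0$ with compact support in $\Omega$ such that $F\chi>0$
on $Z$. The function
\[
\tilde f(x)=\chi(x)\,\frac{f(y(x))}{(F\chi)(y(x))},
\]
extended by zero, has the required property.

{\it Step 3.} Take the functions on the disjoint spheres $S^{a-1}$ and
$S^{b-1}$ given by the induction hypothesis, and extend them to a smooth
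function $h_1$ on $S^{d-1}$. Apply Step 2 to $f=g-(Fh_1)|_Z$. The restriction
of $F(h_1+\tilde f)$ to the critical set of $Fh_0$ is then a Morse function
with $2\mu(a)+2\mu(b)+2(d-1)$ critical points. By (\ref{rec}) this number is
$2\mu(d)$. Lemma \ref{perturb} shows that $h=h_0+\delta(h_1+\tilde f)$, with
small $\delta>0$, completes the induction. \proofend

\end{document}
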